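\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Control of maximal singular integrals by singular integrals]{On the control of maximal singular integrals by singular integrals for kernels of mixed parity or finite smoothness}
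\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a singular integral on $\R^d$ with kernel $\Omega(x/|x|)|x|^{-d}$ and let $T^*$ be its maximal truncation. Mateu, Orobitg, P\'erez, and Verdera determined when $T^*f$ is controlled by $Tf$, assuming that $\Omega$ is real, infinitely smooth, and either even or odd. We examine what happens without the last two assumptions. Our tool is the factorization of truncated higher order Riesz transforms, applied to every spherical harmonic $P_k$ of $\Omega$.

For an arbitrary smooth kernel we prove that
\[
\|T^*f\|_{L^2(\R^d)}\le C\|Tf\|_{L^2(\R^d)}
\]
holds if and only if the multiplier of $T$ dominates every $P_k$ on the sphere. For real smooth kernels we also characterize pointwise control. When $d\ge 3$ it turns out to be strictly stronger, and control on $L^2$ need not extend to any other $L^p$. Finally, we answer negatively the question of Mateu, Orobitg, and Verdera whether their theorem holds for kernels of class $C^\ell$: when $d\ge3$, no finite $\ell$ is enough. If the first harmonic of $\Omega$ has degree $n$, then the smoothness required is $n+O_d(1)$.
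\end{abstract}
\maketitle

\section{Introduction}

Let $d\ge 2$ and let $\Omega\in C^1(\sph)$ be a non-zero function with integral zero. We consider the operators
\[
T^tf(x)=\int_{|y|>t}\frac{\Omega(y/|y|)}{|y|^d}f(x-y)\,dy,\qquad Tf=\lim_{t\to0^+}T^tf,\qquad T^*f=\sup_{t>0}|T^tf|.
\]
Expand $\Omega$ as
\[
\Omega=\sum_{k\ge1}\gamma_kP_k,\qquad \gamma_k=\frac{\Gamma(\frac{k+d}{2})}{\pi^{d/2}\Gamma(\frac k2)},
\]
where $P_k$ is a homogeneous harmonic polynomial of degree $k$. Let $R_k$ be the higher order Riesz transform with kernel $\gamma_kP_k(x)|x|^{-d-k}$. By \cite[p.~73]{stein}, the multipliers of $R_k$ and $T$ are
\[
Y_k(\xi)=(-i)^kP_k(\xi/|\xi|)\qquad\text{and}\qquad \rho=\sum_{k\ge 1}Y_k.
\]

Cotlar's inequality bounds $T^*f$ in terms of both $Tf$ and $f$. The problem of bounding it in terms of $Tf$ alone goes back to Mateu and Verdera \cite{mv}. One may ask for the norm inequality
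\begin{equation}\label{eq:N}
\|T^*f\|_{p}\le C\|Tf\|_{p},\qquad f\in L^p(\R^d),
\end{equation}
or for the pointwise inequality
\begin{equation}\label{eq:P}
T^*f\le C\mM^s(Tf)\quad\text{a.e.},\qquad f\in L^2(\R^d),
\end{equation}
where $\mM^s$ is the $s$th iterate of the Hardy--Littlewood maximal operator.

Suppose that $\Omega$ is real and $C^\infty$, and let $P_n$ be its first non-zero harmonic. For even $\Omega$, Mateu, Orobitg, and Verdera \cite{mov} proved that \eqref{eq:N} with $p=2$ and \eqref{eq:P} with $s=1$ are both equivalent to the condition
\begin{equation}\label{eq:A}
P_n\text{ divides every }P_k,\quad\text{and}\quad\sum_k(-i)^kP_k/P_n\text{ has no zero on }\sph.
\end{equation}
Together with P\'erez \cite{mopv} they obtained the same result for odd $\Omega$, with $s=2$. Two questions were raised at the end of \cite{mov}. The first concerns exponents $p\ne2$. It was answered by Bosch-Cam\'os, Mateu, and Orobitg \cite{bmo}, who showed that for even or odd kernels \eqref{eq:N} does not depend on $p\in(1,\infty)$. The second asks how far smoothness can be relaxed, and specifically whether the theorem is true for $\Omega\in C^\ell$ with some finite $\ell$. The thesis of Bosch-Cam\'os \cite{thesis} gives a positive answer in the plane, and a partial one for $d\ge3$, in which $\ell$ depends on the kernel. To our knowledge the second question has remained open for $d\ge 3$, and no characterization has been available for kernels which are neither even nor odd.

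We approach both problems through the factorization
\begin{equation}\label{eq:fact}
R_k^t=m_k(t|D|)R_k
\end{equation}
of the truncated Riesz transforms, where the function $m_k$ depends only on $k$ and $d$. This identity is implicit in \cite{mv,mov,mopv} and explicit in \cite{kwz}. Kucharski, Kwa\'snicki, and Wr\'obel \cite{kkw} computed $m_k$ and proved that $|m_k|\le1$. Applying \eqref{eq:fact} to each harmonic of a smooth $\Omega$, they deduced that $\|T^tf\|_2\le\|Tf\|_2$ for radial $f$. We use the same expansion for general $f$, and we also run it backwards, recovering each $R_k$ from the truncations $T^t$.

Our first result describes the size of $T^*f$ for every smooth kernel. By Hilbert's basis theorem we may fix $N$ such that all the $P_k$ lie in the ideal of $\C[x_1,\dots,x_d]$ generated by $P_1,\dots,P_N$. Let $\Pi_j$ be the Littlewood--Paley operators and put $\mN g=\sup_{j\in\Z}|\Pi_jg|$.

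\begin{theorem}\label{thm:norm}
Let $\Omega\colon\sph\to\C$ be smooth, let $1<p<\infty$, and let $w$ be an $A_p$ weight. Then, with constants independent of $f\in L^p(w)$,
\[
\|T^*f\|_{L^p(w)}\approx\|Tf\|_{L^p(w)}+\sum_{k=1}^N\|\mN R_kf\|_{L^p(w)}.
\]
\end{theorem}

Thus \eqref{eq:N} holds precisely when $Tf$ controls the finitely many functions $\mN R_kf$, $k\le N$. For $p\ge2$ this can be tested on one annulus, and for $p=2$ on the sphere.

\begin{corollary}\label{cor:L2}
Let $\Omega\colon\sph\to\C$ be smooth and let $2\le p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] inequality \eqref{eq:N} holds;
\item[(ii)] $\|T^1f\|_p\le C\|Tf\|_p$ for $f\in L^p(\R^d)$;
\item[(iii)] $\|R_kf\|_p\le C\|Tf\|_p$ for $k\le N$ and all Schwartz $f$ with $\widehat f$ supported in $\{\frac12\le|\xi|\le2\}$.
\end{enumerate}
In particular, $\|T^*f\|_2\le C\|Tf\|_2$ holds if and only if
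\begin{equation}\label{eq:dom}
|P_1|+\dots+|P_N|\le C|\rho|\qquad\text{on }\sph.
\end{equation}
\end{corollary}

By the choice of $N$, condition \eqref{eq:dom} just says that $|P_k|\le C_k|\rho|$ for every $k$. Pointwise control is governed by a different condition, namely \eqref{eq:A} with $P_n$ replaced by a greatest common divisor.

\begin{theorem}\label{thm:point}
Let $\Omega\colon\sph\to\R$ be smooth and let $G\in\R[x_1,\dots,x_d]$ be a greatest common divisor of the polynomials $P_k$. The following are equivalent:
\begin{enumerate}
\item[(i)] inequality \eqref{eq:P} holds with $s=2$;
\item[(ii)] inequality \eqref{eq:P} holds with some $s$;
\item[(iii)] $\|T^1f\|_\infty\le C\|Tf\|_\infty$ for all Schwartz functions $f$;
\item[(iv)] the smooth function $u=\sum_k(-i)^kP_k/G$ has no zero on $\sph$.
\end{enumerate}
\end{theorem}

For even or odd kernels all the forms of control coincide. Without parity this survives only in the plane.

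\begin{corollary}\label{cor:ex}
If $d=2$ and $\Omega$ is real and smooth, then \eqref{eq:N} with $p=2$ implies \eqref{eq:P} with $s=2$. If $d\ge3$, then the operator $T=R_2+R_3$ given by
\[
P_2(x)=x_2x_3-x_1^2+x_2^2,\qquad P_3(x)=x_3P_2(x)-\tfrac13x_2^3
\]
satisfies \eqref{eq:N} for $p=2$ and for no other $p\in(1,\infty)$. In particular, it satisfies \eqref{eq:P} for no $s$.
\end{corollary}

Our last result settles the second question of \cite{mov}. Let $\nu\le n$ be the largest order of vanishing of $P_n$ at a point of $\sph$.

\begin{theorem}\label{thm:fin}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\Omega\in C^{\nu+7d+3}(\sph)$ be real and even (respectively, odd). Then \eqref{eq:N} with $p=2$, \eqref{eq:P} with $s=1$ (respectively, $s=2$), and \eqref{eq:A} are equivalent.
\item[(b)] Let $d\ge3$, $\ell\ge1$, and $n\ge\ell+d/2$. There is a real $\Omega\in C^\ell(\sph)$, with the parity of $n$ and with first harmonic of degree $n$, for which \eqref{eq:A} and \eqref{eq:N} with $p=2$ hold, while \eqref{eq:P} fails for every $s$.
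\end{enumerate}
\end{theorem}

By (b), when $d\ge3$ the theorems of \cite{mov} and \cite{mopv} are false in every class $C^\ell$. Part (a) is a quantitative version of the positive results of \cite{thesis}. We include it because it shows that (b) is sharp up to an additive constant depending only on $d$.

\begin{remark}
Some finer points are not decided here. For $1<p<2$ our criterion for \eqref{eq:N} is the one in Theorem \ref{thm:norm}, and we do not know whether it reduces to one annulus. We do not determine which kernels of mixed parity allow $s=1$. The number $7d+3$ has not been optimized.
\end{remark}

\subsection{Overview of the methods and the structure of the paper}

Section \ref{sec:m} contains estimates for $m_k$ which are polynomial in $k$. They allow us to sum \eqref{eq:fact} over all harmonics.

Section \ref{sec:norm} treats norm inequalities. Its main observation is that $1-m_k$ is an entire function vanishing at the origin to order exactly $k$. Hence the Taylor coefficients of $t\mapsto T^t$ form a triangular system in the operators $R_k$. Analytic continuation from $t>0$ to a neighborhood of the origin is unstable in general. The a priori bound which makes it possible comes from Malgrange's theorem on closed ideals.

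In Section \ref{sec:point} we combine this with the argument by which Brelot and Choquet \cite{bc} showed that non-constant factors of homogeneous harmonic polynomials change sign. Section \ref{sec:fin} deals with finite smoothness. The counterexample there is a lacunary series of harmonic multiples $P_nZ_k$ of $P_n=\operatorname{Re}(x_1+ix_2)^n$. The factor $Z_k$ has size $1$, but it is concentrated where $P_n$ vanishes to order $n$, so the product has size $k^{-n}$.

\subsection{Notation}
\begin{enumerate}
\item We write $\widehat f(\xi)=\mF f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $a(D)$ is the operator with multiplier $a$. Functions on $\sph$ act as multipliers through their homogeneous extensions of degree zero. We put $\mS_0=\{f:\widehat f\in C_c^\infty(\R^d\setminus\{0\})\}$.
\item We fix $\psi,\tilde\psi\in C_c^\infty(\R^d\setminus\{0\})$ such that $\psi$ is supported in $\mathbb A=\{\frac12\le|\xi|\le2\}$, $\tilde\psi=1$ on $\mathbb A$, and $\sum_j\psi(2^{-j}\xi)=1$ for $\xi\neq0$. Then $\Pi_j=\psi(2^{-j}D)$.
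\item Constants $C$ may depend on $d$, $p$, $w$, and $\Omega$, but not on $k$ or $f$. Norms of polynomials are taken on $\sph$.
\item We use freely that $\gamma_k\approx k^{d/2}$, that spherical harmonics of degree $k$ form a space of dimension $O(k^{d-2})$, and that $\|Q\|_{C^L}\le C_Lk^L\|Q\|_\infty$ when $\deg Q\le k$ (Bernstein's inequality). If $\Omega\in C^\ell$, then $\|\gamma_kP_k\|_2\le C_\ell k^{-\ell}$, and so
\begin{equation}\label{eq:Pk}
\|P_k\|_\infty\le Ck^{d/2-1}\|P_k\|_2\le C_\ell k^{-\ell-1}.
\end{equation}
\end{enumerate}

\section{Estimates for the multipliers \texorpdfstring{$m_k$}{mk} and their kernels}\label{sec:m}

In our normalization, \cite[Proposition 2.1 and Theorem 1.3]{kkw} state that \eqref{eq:fact} holds with
\begin{equation}\label{eq:mk}
m_k(r)=c_k\int_r^\infty t^{-d/2}J_{d/2+k-1}(t)\,dt,\qquad c_k=(2\pi)^{d/2}\gamma_k,
\end{equation}
and that $m_k(0)=1$ and $|m_k(r)|\le1$ for $r\ge0$. Thus $1-m_k(r)$ is the same integral taken over $(0,r)$. Integrating the Bessel series, we see that $1-m_k$ is an entire function with the parity of $k$, and
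\begin{equation}\label{eq:order}
1-m_k(z)=\alpha_kz^k+O(z^{k+2}),\qquad \alpha_k=\frac{2^{-k}\Gamma(\frac{d+k}2)}{\Gamma(\frac k2+1)\Gamma(\frac d2+k)}\approx\frac{2^{-k}}{k!}.
\end{equation}
For $\mu\ge0$ we have $|J_\mu(z)|\le|z/2|^\mu e^{|\operatorname{Im}z|}/\Gamma(\mu+1)$ by \cite[10.14.4]{dlmf}, and $|J_\mu(t)|\le t^{-1/3}$ for $t>0$ by \cite{landau}. These give
\begin{align}
|1-m_k(z)|&\le C\frac{|z/2|^k}{k!}e^{|\operatorname{Im}z|},&&z\in\C,\label{eq:small}\\
|m_k(r)|&\le Ck^{d/2}r^{2/3-d/2},&&r>0.\label{eq:large}
\end{align}
In particular, the functions $m_k$ are bounded on compact subsets of $\C$ uniformly in $k$.

Put $a_k(r)=m_k(r)-e^{-r^2}$. All the kernels considered below satisfy $\sum_k\gamma_k\|P_k\|_\infty<\infty$. Hence \eqref{eq:fact} shows that, for $f\in L^2(\R^d)$ and at every point,
\begin{equation}\label{eq:exp}
T^tf=\sum_km_k(t|D|)R_kf=e^{t^2\Delta}Tf+\sum_ka_k(t|D|)R_kf.
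\end{equation}

The kernels of the last sum will be compared with
\[
W(x)=(1+|x|)^{-d-1}\log\big(2+1/\delta(x)\big),\qquad \delta(x)=\big||x|-1\big|.
\]
Since $W$ is exponentially integrable on $\{|x|\le2\}$, the generalized H\"older inequality and the equivalence $\mM_{L\log L}\approx\mM^2$ give, exactly as in \cite[Section 3]{bmo},
\begin{equation}\label{eq:W}
\sup_{t>0}\,\big(t^{-d}W(\cdot/t)\big)*|g|\le C\mM^2g.
\end{equation}
If the logarithm is omitted from $W$, then \eqref{eq:W} holds with $\mM$ in place of $\mM^2$.

\begin{proposition}\label{pro:ker}
Let $\eta\in\{\psi,\tilde\psi\}$, $k\ge1$, and $\|\sigma\|_{C^{2d+2}(\sph)}\le1$. For $R>0$ put $\kappa_R=\mF^{-1}[a_k(|\xi|)\sigma(\xi)\eta(\xi/R)]$. Then
\begin{equation}\label{eq:ker}
\sum_{j\in\Z}|\kappa_{2^jt}|\le Ck^{5d}W,\qquad t>0.
\end{equation}
In particular, $|\mF^{-1}[a_k(|\xi|)\sigma(\xi)]|\le Ck^{5d}W$. If $k$ and $\sigma$ are even, the last bound holds without the logarithm.
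\end{proposition}

\begin{proof}
Let $R\le1$. Since $a_k(0)=0$, \eqref{eq:small} shows that $a_k(R|\xi|)\sigma(\xi)\eta(\xi)$ has $C^{d+2}$ norm at most $CR$. Hence $|\kappa_R(x)|\le CR^{d+1}(1+R|x|)^{-d-2}$, and these terms contribute at most $C(1+|x|)^{-d-1}$ to \eqref{eq:ker}.

Let $R>1$. The Gaussian part of $a_k$ contributes at most $CR^{-1}(1+|x|)^{-d-1}$ to $\kappa_R$. For $m_k$ we use a device from \cite{mov}. Normalize a real orthonormal basis of the spherical harmonics of degree $k$ so that $\sum_hH_h^2=1$ on $\sph$, and put
\[
K_h(x)=\gamma_kH_h(x)|x|^{-d-k},\qquad K_h^1=K_h\ind_{|x|>1}.
\]
By \eqref{eq:fact},
\begin{equation}\label{eq:basis}
m_k(|\xi|)\sigma(\xi)=\sum_hi^kH_h(\xi/|\xi|)\sigma(\xi)\widehat{K_h^1}(\xi).
\end{equation}
So the remaining part of $\kappa_R(x)$ equals $\sum_h\int\Psi_h(y)K_h^1(x-y/R)\,dy$, where $\widehat\Psi_h=i^kH_h(\xi/|\xi|)\sigma\eta$. We have $|\Psi_h(y)|\le Ck^{2d+2}(1+|y|)^{-2d-2}$, and the moments of $\Psi_h$ of order at most $d$ vanish. Moreover,
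\[
|\nabla^lK^1_h(x)|\le Ck^{3d/2+1}\delta(x)^{-l},\qquad 0\le l\le d+1,\quad|x|\neq1.
\]
It follows that $K_h^1(x-y)$ differs from its Taylor polynomial of degree $d$ in $y$ by at most $Ck^{3d/2+1}(|y|/\delta(x))^{d+1}$. Indeed, for $|y|\le\delta(x)/2$ this is Taylor's theorem, and otherwise each term obeys this bound. There are $O(k^{d-2})$ indices $h$, so the sum over $h$ is at most $Ck^{5d}(1+R\delta(x))^{-d-1}$. Summing over $R=2^jt>1$ completes the proof of \eqref{eq:ker}. The choice $\eta=\psi$ gives the second claim.

Now let $k$ and $\sigma$ be even. It is enough to bound the kernel of \eqref{eq:basis} by $Ck^{5d}$ for $\frac12\le|x|\le2$. Expanding $i^kH_h\sigma$ in spherical harmonics, we see that it is the multiplier of $\lambda I+S$. Here $S$ is a singular integral with an even kernel $\omega(y/|y|)|y|^{-d}$, and $|\lambda|+\|\omega\|_\infty\le Ck^{2d+2}$. In the integral defining $SK_h^1(x)$, the region $|y|>1$ is handled by the Cauchy--Schwarz inequality. For $|y|\le1$ we replace $K_h^1(x-y)$ by $K_h(x)\ind_{|x-y|>1}$, with an error $O(k^{d/2+1}|y|)$. Consider the cap $\{\theta\in\sph:|x-r\theta|>1\}$. It is empty or full when $r<\delta(x)$, and otherwise it differs from a hemisphere by a set of measure $O(r+\delta(x)/r)$. The even function $\omega$ has integral zero on every hemisphere. Integrating against $dr/r$ we get $|SK_h^1(x)|\le Ck^{d/2+1}\|\omega\|_\infty$, and it remains to sum over $h$.
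\end{proof}

For the counterexample we need a small power of $k$ on $L^2$.

\begin{proposition}\label{pro:L2}
For $k\ge1$ we have $\big\|\sup_{t>0}|m_k(t|D|)g|\big\|_2\le Ck^{1/3}\|g\|_2$.
\end{proposition}

\begin{proof}
We may replace $m_k$ by $a_k$ and assume that $g\in\mS_0$. From \eqref{eq:small}, \eqref{eq:large}, and $|m_k|\le1$ we get $|a_k(r)|\le C\min(r,1,k^{d/2}r^{-1/3})$. Thus $\int_0^\infty|a_k|^2\,dr/r\le C\log(2k)$. By \eqref{eq:mk} and the Weber--Schafheitlin integral \cite[10.22.57]{dlmf},
\[
\int_0^\infty|rm_k'(r)|^2\frac{dr}r=c_k^2\int_0^\infty\frac{J_{d/2+k-1}(r)^2}{r^{d-1}}\,dr=C_d\,c_k^2\,\frac{\Gamma(k)}{\Gamma(k+d-1)}\le Ck.
\]
The function $F(t)=a_k(t|D|)g(x)$ vanishes at $t=0$, so $\sup_t|F|^2\le2\int_0^\infty|F|\,|tF'|\,dt/t$. We integrate in $x$ and apply the Cauchy--Schwarz inequality and Plancherel's theorem. This bounds the operator norm by $C(k\log(2k))^{1/4}\le Ck^{1/3}$.
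\end{proof}

\section{Norm estimates --- proofs of Theorem \ref{thm:norm} and Corollary \ref{cor:L2}}\label{sec:norm}

In this section $\Omega$ is smooth and complex valued.

\subsection{Recovering the harmonics from the truncations}

We use Malgrange's theorem: if $A$ is a matrix of real analytic functions on an open set $U\subset\R^d$, then multiplication by $A$ has closed range on vectors of $C^\infty(U)$ functions. See \cite[Chapter VI]{malgrange} and \cite[Chapter VI]{tougeron}.

\begin{proposition}\label{pro:div}
There are $q_l,q_{k,l}\in C^\infty(\sph)$ such that
\[
\rho=\sum_{l\le N}q_lY_l,\qquad Y_k=\sum_{l\le N}q_{k,l}Y_l,
\]
and $\varepsilon_k:=\max_l\|q_{k,l}\|_{C^{d+1}}$ decays faster than any power of $k$.
\end{proposition}

\begin{proof}
Let $\mJ$ be the range of the map $(q_l)\mapsto\sum_{l\le N}q_lY_l$ on $C^\infty(\sph)^N$. We extend functions homogeneously to $U=\R^d\setminus\{0\}$ and separate real and imaginary parts. Malgrange's theorem then shows that $\mJ$ is closed in $C^\infty(\sph)$. By the choice of $N$ it contains every $Y_k$, hence also $\rho$. The open mapping theorem for Fr\'echet spaces provides $L$ such that every $Y\in\mJ$ has a representation with $\|q_l\|_{C^{d+1}}\le C\|Y\|_{C^L}$. Finally, $\|Y_k\|_{C^L}$ decays rapidly by \eqref{eq:Pk}.
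\end{proof}

Let $X$ be either $L^p(w)$, with $1<p<\infty$ and $w\in A_p$, or $L^\infty(\R^d)$. Call a sequence $F=(f_j)_{j\in\Z}$ in $\mS_0$ \emph{admissible} if it has finitely many non-zero terms and $\widehat f_j$ is supported in $2^j\mathbb A$. Put $\|F\|=\|\sup_j|f_j|\|_X$. For $a\in C^\infty(\R^d\setminus\{0\})$ define $aF=(a(2^{-j}D)f_j)_j$. The kernel of $\tilde\psi a$ is bounded by $C\|\tilde\psi a\|_{C^{d+1}}(1+|x|)^{-d-1}$, so
\begin{equation}\label{eq:mult}
\sup_j|a(2^{-j}D)f_j|\le C\|\tilde\psi a\|_{C^{d+1}}\,\mM\big(\sup_j|f_j|\big).
\end{equation}
In particular, $\|aF\|\le C\|\tilde\psi a\|_{C^{d+1}}\|F\|$. Let $\rho_t(\xi)=\sum_km_k(t|\xi|)Y_k(\xi)$ be the multiplier of $T^t$.

\begin{proposition}\label{pro:rec}
For every admissible $F$,
\[
\sum_{k\le N}\|Y_kF\|\le C\sup_{1\le t\le2}\|\rho_tF\|.
\]
\end{proposition}

\begin{proof}
If not, there are admissible $F_1,F_2,\dots$ with $\sum_{k\le N}\|Y_kF_h\|=1$ and $\sup_{1\le t\le2}\|\rho_tF_h\|\to0$ as $h\to\infty$. By Proposition \ref{pro:div} and \eqref{eq:mult} we have $\|Y_kF_h\|\le C\varepsilon_k$ for all $k$ and $h$. By \eqref{eq:small}, the maps $z\mapsto\tilde\psi\,m_k(z|\cdot|)$ are entire with values in $C^{d+1}$, and locally bounded uniformly in $k$. Therefore the functions
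\[
\Phi_h(z)=\sum_km_k(z|\xi|)Y_kF_h
\]
are entire with values in the Banach space $X(\ell^\infty)$, and locally bounded uniformly in $h$. They tend to zero on $[1,2]$.

By Vitali's theorem, $\Lambda_h\circ\Phi_h\to0$ locally uniformly on $\C$ for any functionals $\Lambda_h$ of norm one. Choosing norming functionals, we conclude that each Taylor coefficient of $\Phi_h$ at the origin tends to zero in norm. According to \eqref{eq:order}, the coefficient of $z^k$, $k\ge1$, has the form
\[
|\xi|^k\Big(-\alpha_kY_k+\sum_{l<k}\alpha_{l,k}Y_l\Big)F_h,
\]
with numbers $\alpha_{l,k}$ independent of $h$. Multiplication by $|\xi|^{-k}$ is bounded by \eqref{eq:mult}, and $\alpha_k\ne0$. By induction, $\|Y_kF_h\|\to0$ for every $k$. This contradicts the normalization.
\end{proof}

An inequality $\|T^1f\|_p\le C\|Tf\|_p$ extends by dilation to all $T^t$. Thus, applying Proposition \ref{pro:rec} to sequences whose only non-zero term is $f_0$, we obtain for $1<p\le\infty$ the implication
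\begin{equation}\label{eq:single}
\begin{gathered}
\|T^1f\|_p\le C\|Tf\|_p\ \text{ for }f\in\mS_0\\
\Longrightarrow\quad\|R_kf\|_p\le C'\|Tf\|_p\ \text{ for }k\le N,\ f\in\mS_0,\ \operatorname{supp}\widehat f\subset\mathbb A.
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:norm}}

All the operators involved are sublinear and bounded on $L^p(w)$, so we may assume that $f\in\mS_0$. Then $F=(\Pi_jf)_j$ is admissible and $\|Y_kF\|=\|\mN R_kf\|_{L^p(w)}$. The $j$th term of $\rho_tF$ is $\Pi_jT^{2^{-j}t}f$, which is bounded by $C\mM(T^*f)$. Proposition \ref{pro:rec} and the inequality $|Tf|\le T^*f$ give the lower bound for $T^*f$.

For the upper bound, write $a_k(t|D|)g=\sum_ja_k(t|D|)\tilde\psi(2^{-j}D)\Pi_jg$ for $g\in\mS_0$. Proposition \ref{pro:ker} with $\sigma=1$ and \eqref{eq:W} give
\[
\sup_{t>0}|a_k(t|D|)g|\le Ck^{5d}\mM^2(\mN g).
\]
Moreover, $\mN R_kf\le C\varepsilon_k\sum_{l\le N}\mM(\mN R_lf)$ by Proposition \ref{pro:div} and \eqref{eq:mult}. Since $\sum_kk^{5d}\varepsilon_k<\infty$, the expansion \eqref{eq:exp} yields
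\[
T^*f\le C\mM(Tf)+C\sum_{l\le N}\mM^3(\mN R_lf).
\]
Taking norms finishes the proof.

\subsection{Proof of Corollary \ref{cor:L2}}

Clearly (i) implies (ii), and (ii) implies (iii) by \eqref{eq:single}. If (iii) holds, then by dilation it holds on every annulus $2^j\mathbb A$. Hence, for $k\le N$ and $f\in\mS_0$,
\[
\|\mN R_kf\|_p^p\le\sum_j\|R_k\Pi_jf\|_p^p\le C\sum_j\|\Pi_jTf\|_p^p\le C\|Tf\|_p^p.
\]
The last step follows by interpolation between $p=2$ and $p=\infty$. Theorem \ref{thm:norm} now gives (i). For $p=2$, Plancherel's theorem identifies (iii) with \eqref{eq:dom}.

\section{Pointwise estimates --- proofs of Theorem \ref{thm:point} and Corollary \ref{cor:ex}}\label{sec:point}

From now on $\Omega$ is real, $G$ is a greatest common divisor of the $P_k$, and $P_k=GQ_k$. These polynomials are real and homogeneous. The $Q_k$ are coprime over $\R$, hence over $\C$. So their common real zero set $V$ is an algebraic set of dimension at most $d-2$. Consequently, removing $V$ does not disconnect any ball, nor the sphere $\sph$.

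\subsection{Division by a polynomial}

\begin{proposition}\label{pro:bern}
Let $P$ be a homogeneous polynomial which vanishes to order at most $\mu$ at each point of $\sph$. Then $\|Q\|_\infty\le C_Pk^\mu\|PQ\|_\infty$ for every $k\ge1$ and every polynomial $Q$ of degree at most $k$.
\end{proposition}

\begin{proof}
By Bernstein's inequality, $|Q|\ge\frac12\|Q\|_\infty$ on some cap of radius $c/k$. By compactness, the Taylor polynomials of degree $\mu$ of $P|_{\sph}$ in normal coordinates have norms bounded below. Hence on every cap of small radius $r$ we have $\sup|P|\ge c'r^\mu-Cr^{\mu+1}\ge c''r^\mu$. Combining the two facts proves the claim.
\end{proof}

\begin{proposition}\label{pro:suff}
Suppose that $G$ vanishes to order at most $\mu$ on $\sph$ and that $\Omega\in C^{\mu+7d+3}$. Then $u=\sum_k(-i)^kQ_k$ converges in $C^{2d+2}(\sph)$, and $\rho=Gu$ on $\sph$. If $\Omega$ is smooth, so is $u$. If $u$ has no zero, then \eqref{eq:P} holds with $s=2$, and with $s=1$ when $\Omega$ is even.
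\end{proposition}

\begin{proof}
Proposition \ref{pro:bern} gives $\|Q_k\|_{C^L}\le C_Lk^{L+\mu}\|P_k\|_\infty$. Together with \eqref{eq:Pk}, this proves the claims about $u$ and shows that $\|Q_k\|_{C^{2d+2}}\le Ck^{-5d-2}$.

Assume that $u$ has no zero and put $\sigma_k=(-i)^kQ_k/u$. Then $Y_k=\sigma_k\rho$ and $\sum_kk^{5d}\|\sigma_k\|_{C^{2d+2}}<\infty$. Formula \eqref{eq:exp} becomes
\[
T^tf=e^{t^2\Delta}Tf+\sum_ka_k(t|D|)\sigma_k(D)Tf,
\]
so Proposition \ref{pro:ker} and \eqref{eq:W} give \eqref{eq:P} with $s=2$. If $\Omega$ is even, then only even $k$ occur and each $\sigma_k$ is even. In that case the logarithm is absent and we may take $s=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:point}}

Proposition \ref{pro:suff} shows that (iv) implies (i), and the implications from (i) to (ii) and from (ii) to (iii) are immediate. Assume (iii).

Let $k\le N$. By \eqref{eq:single} with $p=\infty$, the map $Tf\mapsto R_kf(0)$, defined for $f\in\mS_0$ with $\widehat f$ supported in $\mathbb A$, is a bounded functional on a subspace of $C_0(\R^d)$. By the Hahn--Banach theorem it is given by a finite measure. Passing to Fourier transforms, we find a \emph{continuous} function $\sigma_k$ on $\sph$ with $Y_k=\sigma_k\rho$. Cancelling $G$, which is non-zero on a dense set, we get
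\begin{equation}\label{eq:Qs}
(-i)^kQ_k=\sigma_ku\quad\text{on }\sph,\qquad k\le N.
\end{equation}
Since some $P_k$ with $k\le N$ is non-zero, the set $\{\rho\ne0\}$ is dense. Proposition \ref{pro:div} therefore gives $\sum_{l\le N}q_l\sigma_l=1$ on $\sph$.

Fix $\theta\in\sph$ and choose $l\le N$ with $\sigma_l(\theta)\ne0$. By \eqref{eq:Qs} and homogeneity, $|Q_k|\le C|Q_l|$ for all $k\le N$ in some ball $B$ around $\theta$. Every $Q_k$ lies in the ideal generated by $Q_1,\dots,Q_N$. Hence the zeros of $Q_l$ in $B$ belong to $V$, and so $Q_l$ is non-zero and does not change sign in $B$.

Let $P^0$, $G^0$, $Q^0$ be the first non-zero homogeneous terms in the Taylor expansions of $P_l$, $G$, $Q_l$ at $\theta$. Then $P^0=G^0Q^0$ is harmonic and $Q^0$ does not change sign. Thus
\[
\int_{\sph}P^0G^0=\int_{\sph}(G^0)^2Q^0\ne0.
\]
A spherical harmonic is orthogonal to all polynomials of lower degree, so $Q^0$ is a constant. (This step is the argument of \cite{bc}; it was applied to Taylor expansions in \cite{lm}.) We have shown that $Q_l(\theta)\ne0$. Now \eqref{eq:Qs} gives $u(\theta)\ne0$, which is (iv).

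\subsection{Proof of Corollary \ref{cor:ex}}

If $d=2$, then $V$ is a finite cone, so it does not meet the circle. Condition \eqref{eq:dom} gives $\sum_{k\le N}|Q_k|\le C|u|$. Hence $u$ has no zero and Theorem \ref{thm:point} applies.

Let $d\ge3$. Both $P_2$ and $P_3$ are harmonic, since $\Delta(x_3P_2)=2x_2$. On the sphere $\rho=-P_2+iP_3$. Thus \eqref{eq:dom} holds, and so does \eqref{eq:N} with $p=2$.

Suppose that \eqref{eq:N} holds for some $p\in(1,\infty)$. By \eqref{eq:single}, $\|R_2f\|_p\le C\|Tf\|_p$ whenever $f\in\mS_0$ and $\widehat f$ is supported in $\mathbb A$. For small $y>0$ put $x=\sqrt{y+y^2}$, $\tau=2x/(1+2y)$, and $\varepsilon=y^3$. Consider the affine bijection of $\R^d$
\[
L(\zeta)=\big(x+\sqrt\varepsilon\,\zeta_1,\ y+\tau\sqrt\varepsilon\,\zeta_1+\varepsilon\zeta_2,\ 1+\varepsilon\zeta_3,\ \varepsilon\zeta_4,\dots,\varepsilon\zeta_d\big).
\]
Affine changes of the frequency variable preserve ratios of $L^p$ norms. So, for fixed $\widehat g\in C_c^\infty(\R^d)$ and small $y$,
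\begin{equation}\label{eq:aff}
\|(Y_2\circ L)(D)g\|_p\le C\|(\rho\circ L)(D)g\|_p.
\end{equation}
Denoting by $L_2$ the second coordinate of $L$, we compute
\[
\varepsilon^{-1}P_2(L(\zeta))=(1+2y)\zeta_2-\zeta_1^2+(\tau\zeta_1+\sqrt\varepsilon\,\zeta_2)^2+\zeta_3L_2(\zeta).
\]
As $y\to0$, this tends to $b(\zeta)=\zeta_2-\zeta_1^2$, while $\varepsilon^{-1}L_2^3\to1$ and $L\to e_3$. Consequently,
\[
\varepsilon^{-1}Y_2\circ L\to-b,\qquad\varepsilon^{-1}\rho\circ L\to-b+i(b-\tfrac13)=(i-1)(b+c),\qquad c=\tfrac{i-1}6,
\]
locally uniformly with all derivatives. In the limit \eqref{eq:aff} gives $\|b(D)g\|_p\le C\|(b+c)(D)g\|_p$, and hence $\|g\|_p\le C\|(b+c)(D)g\|_p$.

Testing on tensor products, we see that $1/(b+c)$ is a multiplier of $L^p(\R^2)$. After an affine change of variables, so is $(\zeta_2-\zeta_1^2+i)^{-1}$. Kenig and Tomas \cite{kt} proved that this function is a multiplier of $L^p(\R^2)$ only for $p=2$.

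\section{Kernels of finite smoothness --- proof of Theorem \ref{thm:fin}}\label{sec:fin}

\subsection{Proof of Theorem \ref{thm:fin} --- the equivalence}

Since $G$ divides $P_n$, Proposition \ref{pro:suff} applies with $\mu=\nu$. It shows that \eqref{eq:A} implies \eqref{eq:P}, which in turn implies \eqref{eq:N}. Assume now \eqref{eq:N} with $p=2$. By Plancherel's theorem and continuity, $|\sum_km_k(r)Y_k(\theta)|\le C|\rho(\theta)|$ for all $r>0$ and $\theta\in\sph$.

Fix $\theta$ and put $\Phi(z)=\sum_k(1-m_k(z))Y_k(\theta)$. By \eqref{eq:small} this is an entire function of exponential type at most $3/2$. It is even or odd, so $|\Phi|\le C|\rho(\theta)|$ on the whole real line. Bernstein's inequality for such functions gives $|\Phi^{(k)}(0)|\le C(3/2)^k|\rho(\theta)|$. Using \eqref{eq:order} and induction, we obtain $|P_k|\le C_k|\rho|$ on $\sph$, and therefore
\begin{equation}\label{eq:Qu}
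|Q_k|\le C_k|u|,\qquad k\ge1.
\end{equation}

All the degrees present have the parity of $n$, so the continuous function $i^nu$ is real. By \eqref{eq:Qu} it has no zero on the connected dense set $\sph\setminus V$. Hence it does not change sign, and
\[
\int_{\sph}\rho\,G=\int_{\sph}G^2u\ne0.
\]
But $\rho$ is orthogonal to all polynomials of degree less than $n$. Thus $G$ is a constant multiple of $P_n$, and $Q_n$ is a non-zero constant. Now \eqref{eq:Qu} with $k=n$ shows that $u$ has no zero, which proves \eqref{eq:A}.

\subsection{Proof of Theorem \ref{thm:fin} --- construction of the counterexample}

Write $x=(x',x_3,x'')\in\R^2\times\R\times\R^{d-3}$ and put $P_n(x)=\operatorname{Re}(x_1+ix_2)^n$. For $k\ge n$ the binomial theorem gives
\[
\frac1{2\pi}\int_0^{2\pi}(x_3+ix_1\cos\varphi+ix_2\sin\varphi)^k\cos(n\varphi)\,d\varphi=\Big(\frac i2\Big)^n\binom knP_n(x)Z_k(x),
\]
where
\begin{equation}\label{eq:Z}
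Z_k(x)=\sum_{0\le2l\le k-n}\frac{(-1)^l\,n!}{4^l\,l!\,(n+l)!}\,\frac{(k-n)!}{(k-n-2l)!}\,|x'|^{2l}x_3^{k-n-2l}.
\end{equation}
The integrand is harmonic in $x$ and has modulus at most $1$ on $\sph$. So $P_nZ_k$ is a real spherical harmonic of degree $k$, and
\begin{equation}\label{eq:Zb}
\|P_nZ_k\|_\infty\le Ck^{-n},\qquad\|Z_k\|_\infty\le C.
\end{equation}
The second bound follows from the first by Proposition \ref{pro:bern}, and both constants depend only on $n$ and $d$.

Let $\mK$ be an infinite set of integers $k>n$ with $k\equiv n\pmod4$, in which each element is at least the $2d$th power of the preceding one. We take $\min\mK$ so large that the continuous function
\[
v=1+\sum_{k\in\mK}k^{-2/5}Z_k
\]
satisfies $|v-1|\le\frac12$ on $\sph$. Put $P_k=k^{-2/5}P_nZ_k$ for $k\in\mK$ and
\[
\Omega=\gamma_nP_n+\sum_{k\in\mK}\gamma_kP_k.
\]
By \eqref{eq:Zb}, $\|\gamma_kP_k\|_{C^\ell}\le Ck^{d/2+\ell-n-2/5}\le Ck^{-2/5}$, so $\Omega\in C^\ell(\sph)$. On the sphere $\rho=(-i)^nP_nv$, and thus \eqref{eq:A} holds. Moreover, $|Y_k|\le Ck^{-2/5}|\rho|$ for $k\in\mK\cup\{n\}$. From \eqref{eq:exp} and Proposition \ref{pro:L2} we conclude that
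\[
\|T^*f\|_2\le C\sum_{k\in\mK\cup\{n\}}k^{1/3-2/5}\|Tf\|_2\le C\|Tf\|_2.
\]

\subsection{Proof of Theorem \ref{thm:fin} --- failure of pointwise control}

We have $T^1=\beta(D)T$ with the bounded multiplier
\[
\beta(\xi)=\frac1{v(\xi/|\xi|)}\Big(m_n(|\xi|)+\sum_{k\in\mK}k^{-2/5}m_k(|\xi|)Z_k(\xi/|\xi|)\Big).
\]
Suppose that \eqref{eq:P} holds for some $s$. The range of $T$ is dense in $L^2(\R^d)$ and $\mM^s$ is continuous there. Hence
\begin{equation}\label{eq:beta}
|\beta(D)g|\le C\mM^sg\le C(\mM|g|^2)^{1/2}\quad\text{a.e.},\qquad g\in L^2(\R^d).
\end{equation}
In the second step we used the bound $\mM((\mM h)^{1/2})\le C(\mM h)^{1/2}$ of Coifman and Rochberg \cite{cr}.

Fix $g(x)=g_1(x')g_2(x_3,x'')$ as follows. The function $g_1\ge0$ is smooth, supported in $\{|x'|\le1\}$, and positive at the origin. The function $\widehat g_2\in C_c^\infty(\R^{d-2})$ is non-zero and supported in $\{\frac14\le\xi_3\le\frac12\}$. For $k\in\mK$ put
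\[
A_kx=(x',kx_3,k^{1/2}x''),\qquad\beta_k=k^{2/5}\beta\circ A_k.
\]
The function $g\circ A_k$ is supported in $\{|x'|\le1\}$ and $\|g\circ A_k\|_2^2\le C/k$. Thus $\mM|g\circ A_k|^2\le C_r/k$ on $\{|x'|\ge r\}$ for every $r>1$. Applying \eqref{eq:beta} to $g\circ A_k$ and changing variables, we obtain
\begin{equation}\label{eq:van}
|\beta_k(D)g|\le C_rk^{2/5-1/2}\qquad\text{a.e. on }\{|x'|\ge r\}.
\end{equation}

Next we find the limit of $\beta_k$ on the support of $\widehat g$, as $k\to\infty$ in $\mK$. There we have $|A_k\xi|\ge k/4$. By \eqref{eq:large} and $d\ge3$, the terms of $\beta$ with index less than $k$ contribute $O(k^{2/5+1/4-5/6})=o(1)$ to $\beta_k$, uniformly in $\xi$. The terms with index greater than $k$ also contribute $o(1)$ uniformly, by the sparseness of $\mK$. The term with index $k$ is uniformly bounded.

For fixed $\xi$ we have $A_k\xi/|A_k\xi|\to e_3$, and eventually $|A_k\xi|\le2k/3$. Thus \eqref{eq:small} gives $|1-m_k(|A_k\xi|)|\le C(e/3)^k\to0$. From \eqref{eq:Z} and dominated convergence,
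\[
Z_k\Big(\frac{A_k\xi}{|A_k\xi|}\Big)\to e^{-|\xi''|^2/(2\xi_3^2)}E\Big(\frac{|\xi'|}{\xi_3}\Big),\qquad E(r)=\sum_{l\ge0}\frac{(-1)^l\,n!\,r^{2l}}{4^l\,l!\,(n+l)!}=n!\Big(\frac2r\Big)^nJ_n(r).
\]
Hence $\beta_k(D)g$ converges in $L^2(\R^d)$ to the function $h$ given by
\[
\widehat h(\xi)=v(e_3)^{-1}e^{-|\xi''|^2/(2\xi_3^2)}\,\widehat g_2(\xi_3,\xi'')\,E(|\xi'|/\xi_3)\,\widehat g_1(\xi').
\]
By \eqref{eq:van}, $h$ vanishes for $|x'|>1$.

On the other hand, $\xi'\mapsto E(|\xi'|/\xi_3)$ is the planar Fourier transform of a positive multiple of $(1-\xi_3^2|x'|^2)_+^{n-1}$. Since $\xi_3\le\frac12$, the convolution of this function with $g_1$ is strictly positive for $|x'|<2$. So the Fourier transform of $h$ in the variables $(x_3,x'')$ is non-zero whenever $1<|x'|<2$ and $\widehat g_2(\xi_3,\xi'')\ne0$. This contradiction shows that \eqref{eq:P} fails for every $s$, and Theorem \ref{thm:fin} is proved.

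\begin{thebibliography}{99}

\bibitem{thesis} A. Bosch-Cam\'os, \emph{Controlant la integral singular maximal}, Ph.D. thesis, Universitat Aut\`onoma de Barcelona, 2015.

\bibitem{bmo} A. Bosch-Cam\'os, J. Mateu, J. Orobitg, \emph{$L^p$ estimates for the maximal singular integral in terms of the singular integral}, J. Anal. Math. 126 (2015); arXiv:1302.5551.

\bibitem{bc} M. Brelot, G. Choquet, \emph{Polyn\^omes harmoniques et polyharmoniques}, Second colloque sur les \'equations aux d\'eriv\'ees partielles (Bruxelles, 1954), 45--66.

\bibitem{cr} R. R. Coifman, R. Rochberg, \emph{Another characterization of BMO}, Proc. Amer. Math. Soc. 79 (1980), 249--254.

\bibitem{kt} C. E. Kenig, P. A. Tomas, \emph{$L^p$ behavior of certain second order partial differential operators}, Trans. Amer. Math. Soc. 262 (1980), 521--531.

\bibitem{kkw} M. Kucharski, M. Kwa\'snicki, B. Wr\'obel, \emph{On the dimension-free control of higher order truncated Riesz transforms by higher order Riesz transforms}, arXiv:2507.17510.

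\bibitem{kwz} M. Kucharski, B. Wr\'obel, J. Zienkiewicz, \emph{Dimension-free $L^p$ estimates for higher order maximal Riesz transforms in terms of the Riesz transforms}, preprint, 2023.

\bibitem{landau} L. J. Landau, \emph{Bessel functions: monotonicity and bounds}, J. London Math. Soc. 61 (2000), 197--215.

\bibitem{lm} A. Logunov, E. Malinnikova, \emph{On ratios of harmonic functions}, Adv. Math. 274 (2015), 241--262.

\bibitem{malgrange} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{mopv} J. Mateu, J. Orobitg, C. P\'erez, J. Verdera, \emph{New estimates for the maximal singular integral}, Int. Math. Res. Not. IMRN (2010), 3658--3722.

\bibitem{mov} J. Mateu, J. Orobitg, J. Verdera, \emph{Estimates for the maximal singular integral in terms of the singular integral: the case of even kernels}, Ann. of Math. 174 (2011), 1429--1483.

\bibitem{mv} J. Mateu, J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

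\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov}.

\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{tougeron} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\end{thebibliography}

\end{document}
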